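\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Minimal growth rates of free products]
{Minimal growth rates of free products:\\ the values below 2 and cyclic factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all free products whose minimal exponential growth rate is smaller
than $2$. They are the groups $C_2*A$ with $A$ finite cyclic or finite dihedral,
and their growth rates form an explicit sequence increasing to $2$. Thus the gap
between $\sqrt2$ and $(1+\sqrt5)/2$ found by Bucher and Talambutsa is followed
by infinitely many others. We also show that the minimal growth rate of
$C_m*C_n$ is attained on the standard generators, for all orders $m$ and $n$.
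\end{abstract}

\maketitle

\section{Introduction}

A finite generating set $S$ of a group $G$ defines a word length
$\ell=\ell_{G,S}$, taken with respect to $S\cup S^{-1}$. The \emph{exponential
growth rate} of $(G,S)$ and the \emph{minimal growth rate} of $G$ are
\[
\omega(G,S)=\lim_{k\to\infty}|\{g\in G:\ell(g)\le k\}|^{1/k},
\qquad \Omega(G)=\inf_S\omega(G,S).
\]
For non-elementary hyperbolic groups the infimum is attained \cite{FS}, but its
value is rarely known. For instance, it is unknown for closed orientable surface
groups of genus at least two (see \cite{FKT}). This paper is about $\Omega(A*B)$,
where $A$ and $B$ are always nontrivial and finitely generated.

We write $C_n$ for the cyclic group of order $n\le\infty$, and count
$C_2\times C_2$ among the dihedral groups. The growth rate $\lambda(m,n)$ of
$C_m*C_n$ on its two standard generators is the reciprocal of the root
$z\in(0,1]$ of
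\begin{equation}\label{eq:lambda}
Q_m(z)Q_n(z)=1,\qquad\text{where}\quad
Q_k(z)=\sum_{1\le i<k}z^{\lceil i/2\rceil}.
\end{equation}
It increases strictly with $m$ and with $n$, and
$\lambda(2,\infty)=\lambda(3,3)=2$, $\lambda(\infty,\infty)=3$.

Mann \cite{Mann} proved that $\Omega(A*B)\ge\sqrt2$ except for $C_2*C_2$, and
computed $\Omega(C_2*C_3)=\sqrt2$ and $\Omega(C_2*C_4)=(1+\sqrt5)/2$. Answering
a question of his, Bucher and Talambutsa \cite[Theorem 1]{BT} showed that all
free products other than $C_2*C_2$ and $C_2*C_3$ satisfy
$\Omega\ge(1+\sqrt5)/2$. Our first result determines all values of $\Omega(A*B)$
below their first accumulation point, together with the groups taking them.

\begin{thm}\label{thm:spectrum}
A free product $A*B$ satisfies $\Omega(A*B)<2$ if and only if one factor has
order $2$ and the other is a cyclic or dihedral group of some finite order $n$.
In this case $\Omega(A*B)=\lambda(2,n)$.
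\end{thm}

The other general estimate in this range is due to Lyons, Pichot and Vassout
\cite{LPV} (see also \cite[Section 1]{BT}):
\begin{equation}\label{eq:LPV}
\Omega(A*B)\ge 1+2\beta_1^{(2)}(A*B)\ge 3-\frac2{|A|}-\frac2{|B|}.
\end{equation}
We use it as a first reduction. It stays below $2$ for every group $C_2*A$ with
$A$ finite, so it excludes none of them. Concerning exact values, Talambutsa
proved that $\Omega(C_2*C_n)=\lambda(2,n)$ when $n$ is a prime power \cite{T11},
and that the infimum is attained for the free product of a cyclic group of prime
order with a free group \cite{T05}. Our second result treats two cyclic factors
of arbitrary orders.

\begin{thm}\label{thm:cyclic}
For all $2\le m,n\le\infty$ we have $\Omega(C_m*C_n)=\lambda(m,n)$.
\end{thm}

This gives a lower bound for general factors, which is sharp for cyclic ones of
prime or infinite order.

\begin{cor}\label{cor}
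Let $p,q\le\infty$ be the least orders of nontrivial elements of $A$ and $B$,
respectively. Then $\Omega(A*B)\ge\lambda(p,q)$.
\end{cor}

The lower bounds in \cite{BT} come mostly from free submonoids. We count instead
the cosets of a subgroup that meet a ball. This leads to an exact comparison of
growth series, valid for arbitrary factors (Proposition~\ref{prop:split}), from
which we deduce Theorem~\ref{thm:spectrum}. For Theorem~\ref{thm:cyclic} we
first treat generating pairs, and then measure the contribution of the remaining
generators. Counting edges of forests in Cayley graphs is used to bound growth
in \cite{LPV} and \cite{FKT}. The trace estimate in Section~\ref{sec:cyclic} is
a finite-dimensional form of an argument in \cite{LPV} that goes back to Cheeger
and Gromov.

\section{Growth series}

For $0<z<1$ put $P_{G,S}=\sum_{g\in G}z^{\ell(g)}$ and $Q_{G,S}=P_{G,S}-1$. The
series converges for $z<1/\omega(G,S)$. If $H$ is generated by $S_0\subset S$,
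then $P_{H,S_0}\le P_{G,S}$. Let $S_A,S_B$ generate $A,B$. By the normal form
theorem, the series of $(A*B,S_A\cup S_B)$ converges exactly when
$Q_{A,S_A}Q_{B,S_B}<1$, and then
\begin{equation}\label{eq:product}
\frac1{P_{A*B,S_A\cup S_B}}=\frac1{P_{A,S_A}}+\frac1{P_{B,S_B}}-1.
\end{equation}
The series of $C_k$ on one generator is $P_k=1+Q_k$, which explains
\eqref{eq:lambda}. We will also use the numbers
\begin{equation}\label{eq:eps}
\varepsilon_k=\frac1{P_k}-\frac{1-z}{1+z}
=\frac{z^{\lceil k/2\rceil}+z^{\lfloor k/2\rfloor+1}}{(1+z)P_k}.
\end{equation}
They decrease to $\varepsilon_\infty=0$.

\begin{lem}\label{lem:finite}
Let $\Sigma$ generate a group $A$ of finite order $n$. Then
$Q_{A,\Sigma}\ge Q_n$. If $A$ is neither cyclic nor dihedral and $z>1/2$, then
$Q_{A,\Sigma}>2$.
\end{lem}

\begin{proof}
Removing a vertex farthest from $1$ does not disconnect the Cayley graph, so by
transitivity there is no cut vertex. Hence every nonempty sphere of positive
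radius, except possibly the last, has at least two elements. This gives the
first claim. If $A$ is neither cyclic nor dihedral, then $n\ge8$ and there are at
least three elements of length $1$. If there are exactly three, then at least two
elements have length $2$. Thus $Q_{A,\Sigma}\ge\min(4z,3z+2z^2)>2$.
\end{proof}

Fix $G$, $S$ and $z$ such that $P=P_{G,S}$ is finite. For a subgroup $H\le G$
define
\[
r(H)=1-\frac1P\sum_{C\in G/H}z^{\ell(C)},\qquad \ell(C)=\min_{g\in C}\ell(g).
\]
Then $r$ is monotone under inclusion, and $r(H)<1$. Let $Z_k$ be the ball of
radius $k$, and write $|Z/H|$ for the number of cosets $gH$ meeting a set $Z$.
Since $z^j=(1-z)\sum_{k\ge j}z^k$, we have
\begin{equation}\label{eq:layers}
P\,r(H)=(1-z)\sum_{k\ge0}\bigl(|Z_k|-|Z_k/H|\bigr)z^k .
\end{equation}

\begin{lem}\label{lem:r}
The function $r$ has the following properties.
\begin{itemize}
\item[(a)] If $H$ is generated by $S_0\subset S$, then $r(H)\ge1-1/P_{H,S_0}$.
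\item[(b)] For every $w\in G$ we have $r(wHw^{-1})\ge z^{\ell(w)}r(H)$.
\item[(c)] If $H_1,\dots,H_p\le K$ generate their free product, then
$r(K)\ge\sum_i r(H_i)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) If $g$ is a shortest element of a coset $C$, then
$\ell(gh)\le\ell(C)+\ell_{H,S_0}(h)$ for $h\in H$. So the sum of $z^{\ell}$ over
$C$ is at least $z^{\ell(C)}P_{H,S_0}$. Now sum over all cosets.

(b) The contribution of a coset $C$ to $P\,r(H)$ is the sum of the numbers
$z^{\ell(g)}$, $g\in C$, with one largest term left out. This expression is
monotone and homogeneous in its terms. The map $g\mapsto gw^{-1}$ takes cosets of
$H$ to cosets of $wHw^{-1}$, and multiplies each term by at least $z^{\ell(w)}$.

(c) For a finite set $Z$, join each $g\in Z$ to the $p$ cosets $gH_i$. A cycle in
this bipartite graph would give a relation between the $H_i$, so the graph is a
forest. It has $p|Z|$ edges, $|Z|+\sum_i|Z/H_i|$ vertices, and at least $|Z/K|$
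components. Hence $|Z|-|Z/K|\ge\sum_i(|Z|-|Z/H_i|)$, and \eqref{eq:layers}
applies.
\end{proof}

\section{Subgroups of free products}

Let $G=A*B$, with retractions $\pi_A$ and $\pi_B$ onto the factors. The group $G$
acts on its Bass--Serre tree with trivial edge stabilizers. A nontrivial element
is either \emph{elliptic} or \emph{hyperbolic}. An elliptic element is conjugate
into a factor and fixes exactly one vertex, and a hyperbolic element translates
along an axis. No line is $G$-invariant unless $G=C_2*C_2$. We quote four facts
from \cite[Lemmas 12, 11, 13 and Proposition 15]{BT}.
\begin{itemize}
\item[(F1)] If $x,y$ are hyperbolic with different axes, then $x,y$ or $x^{-1},y$
freely generate a free monoid.
\item[(F2)] If $x,y$ are hyperbolic and the number of edges common to their axes
is less than both translation lengths, then $\langle x,y\rangle$ is free of
rank $2$.
\item[(F3)] If $x,y$ are elliptic with different fixed vertices, then
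$\langle x,y\rangle=\langle x\rangle*\langle y\rangle$.
\item[(F4)] If $x$ is elliptic and $y$ is hyperbolic, then
$\langle x,y\rangle=\langle x\rangle*\langle yx^k\rangle$ for some
$k\in\mathbb Z$.
\end{itemize}
We also use the theorems of Kurosh and Grushko \cite{LS}. They imply that a
two-generator subgroup which is not cyclic and fixes no vertex is a free product
of two nontrivial cyclic groups.

\subsection*{Generators in a conjugate of a factor}
The next lemma is a standard folding argument.

\begin{lem}\label{lem:orbits}
Let $E_1,\dots,E_p$ be subgroups of $K\le A*B$ which fix vertices $v_1,\dots,v_p$
in pairwise different $K$-orbits. Then they generate their free product.
\end{lem}

\begin{proof}
We use induction on the number of edges of the tree $T_0$ spanned by the $v_i$.
Suppose that some $e\in E_i\setminus\{1\}$ sends an edge $f$ of $T_0$ at $v_i$ to
an edge of $T_0$, necessarily different from $f$. For each $v_j$ separated from
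$v_i$ by $f$, replace $(E_j,v_j)$ by $(eE_je^{-1},ev_j)$. The hypothesis is
preserved and the new vertices span a smaller tree. The natural map
$E_1*\dots*E_p\to K$ has only been composed with an automorphism of its source,
so induction applies.

Suppose that there is no such $e$. Take a cyclically reduced word $e_1\cdots e_d$
with $d\ge2$ and $e_k\in E_{i_k}$. The geodesics joining the successive vertices
\[
v_{i_1},\quad e_1v_{i_2},\quad e_1e_2v_{i_3},\quad\dots,\quad
e_1\cdots e_dv_{i_1}
\]
form a path without backtracking. Hence $e_1\cdots e_d\ne1$.
\end{proof}

\begin{prop}\label{prop:split}
Let $S$ be a finite generating set of $G=A*B$, and let $S_0\subset S$ generate a
subgroup $E$ of a conjugate of $B$. If $P_{G,S}<\infty$, then
\[
\frac1{P_{G,S}}\le\frac1{P_{A,\pi_A(S)}}+\frac1{P_{E,S_0}}-1 .
\]
In particular, $Q_{A,\pi_A(S)}\,Q_{E,S_0}<1$.
\end{prop}

\begin{proof}
Let $K=\ker\pi_A$ and $P_A=P_{A,\pi_A(S)}$. For $a\in A$ let $w_a$ be a shortest
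element of $\pi_A^{-1}(a)$. Its length is $\ell_{A,\pi_A(S)}(a)$, so
$r(K)=1-P_A/P_{G,S}$. If $E$ fixes the vertex $gB$, then $w_aEw_a^{-1}\le K$
fixes $w_agB$. These vertices lie in different $K$-orbits, because the elements
$\pi_A(w_ag)$ are different. Applying Lemmas~\ref{lem:orbits} and~\ref{lem:r} to
all finite subfamilies, we get
\[
1-\frac{P_A}{P_{G,S}}\ge\sum_{a\in A}r(w_aEw_a^{-1})\ge P_A\,r(E)
\ge P_A\Bigl(1-\frac1{P_{E,S_0}}\Bigr).
\]
Divide by $P_A$. The last assertion says that the resulting upper bound for
$1/P_{G,S}$ is positive.
\end{proof}

\subsection*{A free subgroup}
The following lemma is needed only at the end of Section~\ref{sec:cyclic}.

\begin{lem}\label{lem:free}
Let $A,B$ be cyclic with $|A|\ge2$ and $|B|\ge4$, and let $\tau\in A*B$ be a
hyperbolic element whose image generates $A\times B$. If $\sigma$ is a conjugate
of $\tau$ with a different axis, then $\langle\tau,\sigma^2\rangle$ is free of
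rank $2$.
\end{lem}

\begin{proof}
By (F2) we may assume that the axes share a segment $[o,\tau o]$. After inverting
$\sigma$ if necessary, $\sigma o=\tau o$. So $\beta=\tau^{-1}\sigma\ne1$ fixes
$o$. Vertex stabilizers inject into $A\times B$, so $\sigma$ is not conjugate to
$\tau$, and must now be conjugate to $\tau^{-1}$. Then $\beta$ and $\tau^{-2}$
have the same image in $A\times B$, and $\beta$ has order at least
$|A||B|/2\ge4$.

After a conjugation, $[o,\tau o]$ begins with the base edge and the stabilizer of
$o$ is a factor $C\in\{A,B\}$. As $o$ lies on both axes, we have cyclically
reduced normal forms $\tau=Wg$ and $\sigma=W(g\beta)$. Here
$g,g\beta\in C\setminus\{1\}$, and $W$ begins and ends in the other factor. Since
$\sigma$ is conjugate to $\tau^{-1}$, these two words have equally many letters
in $\{\beta,\beta^{-1}\}$. This rules out $g=\beta^{-2}$, for then $g\beta$ would
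be such a letter and $g$ would not.

It follows that $1$, $g^{-1}$, $\beta$ and $(g\beta)^{-1}$ are four different
elements of $C$. So in a reduced word in $\tau=Wg$ and
$\tau^{-1}\sigma^2=\beta W(g\beta)$, any two successive copies of $W^{\pm1}$ are
separated by a nontrivial element of $C$. Such a word, if nonempty, is
nontrivial.
\end{proof}

\subsection*{Generating pairs}
We now compare an arbitrary generating pair of $C_m*C_n$ with the standard one.

\begin{prop}\label{prop:pair}
Let $3\le m,n\le\infty$ and let $s,t$ generate $H=C_m*C_n$. If $z\le1/2$ and
$P_{H,\{s,t\}}<\infty$, then
\[
\frac1{P_{H,\{s,t\}}}\le\frac1{P_m}+\frac1{P_n}-1 .
\]
\end{prop}

\begin{proof}
Relators, forbidden words and conditions that refer to an infinite order are to
be omitted throughout.

\emph{Step 1: choice of a basis.}
Let $F$ be the free group on $s,t$. By Grushko's theorem, $F$ has a basis $u,v$
such that the kernel of $F\to H$ is the normal closure of $u^m,v^n$. Choose one
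minimizing $\|u\|+\|v\|$, where $\|\cdot\|$ is the $\ell^1$-norm in the
abelianization $\mathbb Z^2$. The two products in the determinant of the matrix
of $(u,v)$ cannot have opposite signs. So we may invert some of $s,t,u,v$, and
exchange $(u,m)$ with $(v,n)$, to make the matrix nonnegative with determinant
$1$. By the Euclidean algorithm, it is then the matrix of a composition $\theta$
of the automorphisms
\[
\mu:(s,t)\mapsto(st,t),\qquad \nu:(s,t)\mapsto(s,ts).
\]
By Nielsen's theorem \cite{LS}, an automorphism of $F$ acting trivially on
$\mathbb Z^2$ is inner. We may therefore assume $u=\theta(s)$ and $v=\theta(t)$.

If $\theta=\nu^j$ with $j\ge0$, then $H=\langle ts^j\rangle*\langle s\rangle$,
and Proposition~\ref{prop:split} with $S_0=\{s\}$ gives the result. Powers of
$\mu$ are treated likewise. Otherwise, by symmetry, $\theta=\theta'\mu\nu^j$ with
$j\ge1$. Put $\alpha=\|\theta'(s)\|$ and $\beta=\|\theta'(t)\|$, so that
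$\|v\|=j\alpha+(j+1)\beta$. The basis $u,vu^{-m}$ is also admissible. If
$j\ge m$, it has smaller norm. If $m/2\le j<m$, then
$\|vu^{-m}\|=(m-j)\alpha+(m-j-1)\beta<\|v\|$ as well. Hence $1\le j<m/2$. The
automorphism $\psi=\theta'\mu$ induces an isomorphism onto $H$ from
\[
H_0=\langle s,t\mid s^m,\ (ts^j)^n\rangle .
\]

\emph{Step 2: normal forms in $H_0$.}
We claim that the reduced words containing none of
\begin{equation}\label{eq:forbidden}
s^{\lfloor m/2\rfloor+1},\qquad s^{-\lceil m/2\rceil},\qquad
(ts^j)^{\lfloor n/2\rfloor}t,\qquad
\bigl((ts^j)^{\lceil n/2\rceil-1}t\bigr)^{-1}
\end{equation}
represent different elements of $H_0$. Write such a word as
$w=s^{e_0}t^{\delta_1}s^{e_1}\cdots t^{\delta_d}s^{e_d}$, with $\delta_i=\pm1$
and $-m/2<e_i\le m/2$. In terms of $s$ and $y=ts^j$,
\[
w=s^{e_0-c_0}y^{\delta_1}s^{e_1-c_1}\cdots y^{\delta_d}s^{e_d-c_d},\qquad
c_i=j\bigl([\delta_i=1]-[\delta_{i+1}=-1]\bigr),
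\]
where brackets denote indicators and $\delta_0=\delta_{d+1}=0$. As $|c_i|<m/2$,
the exponent $e_i-c_i$ is divisible by $m$ only if it is zero. For $0<i<d$ this
happens only if $\delta_i=\delta_{i+1}$ and $e_i=\delta_ij$, because $w$ is
reduced. So when we collect adjacent powers of $y$, a power $y^{\pm h}$ arises
only from a subword $((ts^j)^{h-1}t)^{\pm1}$. All exponents of $y$ are therefore
nonzero and lie in $(-n/2,n/2]$, and we have obtained the normal form of $w$ in
$H_0=\langle s\rangle*\langle y\rangle$. It determines the exponents of $y$,
hence the $\delta_i$ and $c_i$, hence the $e_i$. This proves the claim.

\emph{Step 3: transport by $\psi$.}
Let $W$ be a positive word of length at least $2$ with $p\ge1$ letters $s$. Let
$W'$ be $\mu(W)$ without its last letter, which is $t$. Then $W'$ is positive,
contains both letters, and has length $|W|+p-1$. If the reduced word of $g\in F$
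contains $W$, then that of $\mu(g)$ contains $W'$. Indeed, write
$g=t^{k_0}s^{\eta_1}t^{k_1}\cdots s^{\eta_d}t^{k_d}$ with $\eta_i=\pm1$, and set
$\eta_0=\eta_{d+1}=0$. The reduced word of $\mu(g)$ is obtained by replacing
$k_i$ with $k_i+[\eta_i=1]-[\eta_{i+1}=-1]$. An exponent between two letters $s$
thus increases by one, and an exponent next to a letter $s$ does not decrease.

The same holds for $W^{-1}$ and $W'^{-1}$, and symmetrically for $\nu$. Apply
this to the words \eqref{eq:forbidden}, first with $\mu$ and then with the
factors of $\theta'$. For $h\ge2$, the first substitution turns $s^h$ and
$(ts^j)^{h-1}t$ into words of lengths $2h-1$ and $(h-1)(2j+1)\ge2h-1$. The later
ones do not decrease lengths. We obtain words $W_i$ such that the set $L$ of
reduced words avoiding them injects into $H$, and
\[
M:=\sum_i z^{|W_i|}\le M_m+M_n,\qquad
M_k=z^{2\lceil k/2\rceil-1}+z^{2\lfloor k/2\rfloor+1},\quad M_\infty=0 .
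\]

\emph{Step 4: counting.}
We use the usual Golod--Shafarevich count. Let
$P_L=\sum_{w\in L}z^{|w|}\le P_{H,\{s,t\}}$. A reduced one-letter extension of a
word in $L$ either lies in $L$ or has the form $UW_i$ with $U\in L$. Hence
$z(3P_L+1)\le P_L-1+MP_L$, that is, $1/P_L\le(1-3z+M)/(1+z)$. On the other hand,
\[
\frac1{P_m}+\frac1{P_n}-1=\frac{1-3z}{1+z}+\varepsilon_m+\varepsilon_n .
\]
It remains to check that $M_k\le(1+z)\varepsilon_k$. By \eqref{eq:eps}, this
follows for $k=3$ from $z(1+2z)\le1$, for $k=4$ from $z(1+z)(1+z^2)\le1$, and for
$k\ge5$ from $z^2P_k\le3/4$.
\end{proof}

\section{Proof of Theorem \ref{thm:spectrum}}

A cyclic or dihedral group of finite order $n$ has a generating set with growth
series $P_n$. Its free product with $C_2$ thus has $\Omega\le\lambda(2,n)<2$.

Conversely, let $G=A*B$ with $|B|\le|A|$, and let $S\not\ni1$ be a generating set
with $\omega=\omega(G,S)<2$. The case of $C_2*C_2$ is clear, so assume $|A|\ge3$.
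By \eqref{eq:LPV}, $A$ is finite and $|B|\in\{2,3\}$. Fix $z\in(1/2,1/\omega)$.
Then $P_{G,S}<\infty$, while $Q_3Q_3>1$ and $Q_2Q_\infty>1$. We will find a
generating set $\Sigma$ of $A$ such that
\begin{equation}\label{eq:goal}
Q_{A,\Sigma}\,Q_{|B|}<1 .
\end{equation}
This suffices. By Lemma~\ref{lem:finite} it forces $|B|=2$, and then
$Q_{A,\Sigma}<1/z<2$, so $A$ is cyclic or dihedral. It also gives
$Q_{|A|}Q_2<1$, that is, $z<1/\lambda(2,|A|)$. Letting $z\to1/\omega$ we obtain
$\omega\ge\lambda(2,|A|)$.

If some element of $S$ is conjugate into $B$, it has order $|B|$, and
\eqref{eq:goal} follows from Proposition~\ref{prop:split}. So assume that all
elliptic elements of $S$ are conjugate into $A$. Choose $t\in S$ with
$\pi_B(t)\ne1$. It is hyperbolic.

We claim that $t^{\pm1}$ are the only possible hyperbolic elements of $S$. By
(F1), all hyperbolic elements of $S$ have the same axis, since $\omega<2$. The
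translations along this axis form an infinite cyclic group $\langle\tau\rangle$.
Suppose that $\tau^i,\tau^j\in S\cup S^{-1}$ with $0<i<j$. The elements
$\tau^{kj}$ and $\tau^{(k-1)j+i}$, for $k\ge1$, are all different and have length
at most $k$. Hence
\[
\sum_{k\ge1}z^{\ell(\tau^k)}\ge\frac{2z}{1-z}>2 .
\]
Some $x\in S$ moves the axis. By (F1), $\tau$ and $\sigma=x\tau^{\pm1}x^{-1}$
generate a free monoid for a suitable sign. The elements $\tau^k\sigma^l$ with
$k,l\ge1$ then freely generate a monoid, and the sum of $z^{\ell}$ over them
exceeds $4z^2>1$. This contradicts $P_{G,S}<\infty$ and proves the claim. In
particular, $S$ contains an elliptic element.

Let $x\in S$ be elliptic. By (F4),
$\langle x,t\rangle=\langle x\rangle*\langle t_x\rangle$ with $t_x=tx^k$, and
$\pi_B(t_x)\ne1$. Let $a$ and $b$ be the orders of $x$ and $t_x$.
Proposition~\ref{prop:split}, applied to this subgroup with generators $x,t$ and
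$S_0=\{x\}$, gives $Q_aQ_b<1$. So $b$ is finite. Therefore $t_x$ is conjugate
into $B$, and
\begin{equation}\label{eq:tx}
Q_aQ_{|B|}<1,\qquad \pi_A(t)=\pi_A(x)^{-k},\qquad x^k\ne1 .
\end{equation}
In particular, every involution in $S$ has the same image in $A$ as $t$. Since
$\pi_A(S)$ generates $A$ and $|A|\ge3$, the set $S_0$ of elliptic elements of $S$
of order at least $3$ is nonempty. Now \eqref{eq:tx} gives $|B|=2$.

By (F3) and $Q_3Q_3>1$, all elements of $S_0$ fix the same vertex. Thus
$E=\langle S_0\rangle$ lies in a conjugate of $A$. By \eqref{eq:tx}, $\pi_A(E)$
contains $\pi_A(t)$, and hence all of $\pi_A(S)$. So $\pi_A$ maps $E$
isomorphically onto $A$. Finally, for $x\in S_0$, Lemma~\ref{lem:orbits} gives
$\langle S_0,t\rangle=\langle t_x\rangle*E$. Proposition~\ref{prop:split},
applied to this subgroup, yields $Q_2Q_{E,S_0}<1$. This is \eqref{eq:goal} with
$\Sigma=\pi_A(S_0)$. \qed

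\section{Proof of Theorem \ref{thm:cyclic}}\label{sec:cyclic}

If $m=2$ or $n=2$, the result follows from Theorem~\ref{thm:spectrum} and
$\lambda(2,\infty)=2$. So let $G=A*B$ with $A=C_m$, $B=C_n$ and $m,n\ge3$. Suppose
that $\omega(G,S)<\lambda(m,n)$ for some $S$. Throughout this section
\[
z=1/\lambda(m,n)\in[1/3,1/2].
\]
Then $P=P_{G,S}$ is finite and $1/P_m+1/P_n=1$. We will reach a contradiction by
finding a subgroup $K$ with $r(K)\ge1$. Three lemmas come first.

A finitely generated subgroup $K\le G$ is a free product of cyclic groups, of
orders $k_1,\dots,k_p\le\infty$ say. Put $\rho(K)=\sum_i(1-1/k_i)$. Let $\Gamma$
be a finite quotient of $G$ which is injective on the finite factors of $G$, and
hence on all finite subgroups. As $G$ is residually finite, we may also ask that
a given finite set embed in $\Gamma$. Let $\mathcal C(K)$ be the space of
\emph{cocycles}, that is, of functions $c:\Gamma\times K\to\mathbb R$ with
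\[
c(\gamma,gh)=c(\gamma,g)+c(\gamma g,h).
\]
A cocycle is given by one function $c(\cdot,g)$ for each cyclic free factor
$\langle g\rangle$ of $K$. The only constraint is that this function sums to zero
on each coset $\gamma\langle g\rangle$ when $g$ has finite order. Hence
$\dim\mathcal C(K)=\rho(K)|\Gamma|$.

If a subspace $W\subset\mathbb R^\Gamma$ is invariant under left translations and
$D\subset\Gamma$, then the space of restrictions to $D$ satisfies
\begin{equation}\label{eq:trace}
\dim W|_D\ge|D|\,\frac{\dim W}{|\Gamma|}.
\end{equation}
Indeed, the orthogonal projection onto $W$ has constant diagonal. Its $D\times D$
submatrix has norm at most $1$, so the rank of that submatrix is at least its
trace.

\begin{lem}\label{lem:gain}
Let $H\le G$ be finitely generated, and let $K$ be generated by $H$ and some
elements of length at most $3$. Then
\[
r(K)-r(H)\ge\frac{2z^2}{1+z}\bigl(\rho(K)-\rho(H)\bigr).
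\]
For elements of length at most $4$, the same holds with the constant $z^2$.
\end{lem}

\begin{proof}
Adding one element at a time, we may assume $K=\langle H,w\rangle$. As $r$ is
monotone, we may also assume $\theta=\rho(K)-\rho(H)>0$. A cocycle
$c\in\mathcal C(K)$ vanishing on $\Gamma\times H$ is determined by $c(\cdot,w)$.
These functions form an invariant subspace $W\subset\mathbb R^\Gamma$ of
dimension at least $\theta|\Gamma|$.

Let $Z$ be a ball, choose $\Gamma$ so that $Z$ embeds in it, and let
$D=\{g\in Z:gw\in Z\}$. For each $c$ as above there is a function
$f:G\to\mathbb R$ with $f(gh)-f(g)=c(g,h)$ for $g\in G$, $h\in K$. It is constant
on the cosets of $H$. The restriction of $c(\cdot,w)$ to $D$ depends only on
$f|_Z$ modulo functions constant on the cosets of $K$. So \eqref{eq:trace} gives
$|Z/H|-|Z/K|\ge\theta|D|$. By \eqref{eq:layers},
\[
P\bigl(r(K)-r(H)\bigr)\ge\theta\sum_{g\in G}z^{\max(\ell(g),\ell(gw))}.
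\]
If $w=w_1w_2$ with $\ell(w_i)\le2$, the exponent is at most $\ell(gw_1)+2$, and
the sum is at least $z^2P$. If $w=x_1x_2x_3$ with $\ell(x_i)\le1$, put $h=gx_1$.
Since $|\ell(h)-\ell(hx_2)|\le1$, the term of $g$ is at least
\[
z^{1+\max(\ell(h),\ell(hx_2))}\ge
\frac{z^2}{1+z}\bigl(z^{\ell(h)}+z^{\ell(hx_2)}\bigr),
\]
and the sum is at least $2z^2P/(1+z)$.
\end{proof}

\begin{lem}\label{lem:kernel}
Let $\varphi$ map $G$ onto $\mathbb Z/k\mathbb Z$, where $k\ge2$, and suppose that
two different elements $s,t\in S\cap\ker\varphi$ generate an infinite group. The
subgroup $K$ generated by the elements of $\ker\varphi$ of length at most $3$
satisfies $\rho(K)\ge2\rho(G)-1$.
\end{lem}

\begin{proof}
Choose $\Gamma$ so that $\varphi$ factors through it. Let $\Gamma_0$ be the
kernel of $\varphi$ in $\Gamma$, and $N$ the order of the image of
$\langle s,t\rangle$ in $\Gamma$. List $S$ as $x_1=s,x_2=t,x_3,\dots$. Let $W_j$
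be the space of functions $c(\cdot,x_j)$, where $c\in\mathcal C(G)$ vanishes on
$x_1,\dots,x_{j-1}$. It is invariant, and the numbers
$\theta_j=\dim W_j/|\Gamma|$ add up to $\rho(G)$. The cocycles
$c(\gamma,g)=f(\gamma g)-f(\gamma)$, for $f\in\mathbb R^\Gamma$, show that
$\theta_1+\theta_2\ge1-1/N$.

Let $V=\varphi(S\cup S^{-1})$. It contains $0$ and has $d\ge2$ elements. Put
\[
D_j=\{\gamma\in\Gamma:\varphi(\gamma)\in V,\ \varphi(\gamma x_j)\in V\},\qquad
D=\bigcup_jD_j\times\{x_j\}.
\]
If $\varphi(x_j)=0$, then $|D_j|=d|\Gamma_0|$. Otherwise $D_j$ contains the
fibres over $0$ and $-\varphi(x_j)$, so $|D_j|\ge2|\Gamma_0|$. Applying
\eqref{eq:trace} to each $W_j$, we obtain
\[
\dim\mathcal C(G)|_D\ge\sum_j\theta_j|D_j|
\ge\bigl(2\rho(G)+(d-2)(1-1/N)\bigr)|\Gamma_0| .
\]

For $i\in V$ choose $w_i$ of length at most $1$ with $\varphi(w_i)=i$, taking
$w_0=1$. Let $(\gamma,x)\in D$, with $\varphi(\gamma)=i$ and
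$\varphi(\gamma x)=i'$. Then $\gamma_0=\gamma w_i^{-1}\in\Gamma_0$ and
$h=w_ixw_{i'}^{-1}\in K$, and
\[
c(\gamma,x)=c(\gamma_0,h)+c(\gamma_0h,w_{i'})-c(\gamma_0,w_i).
\]
So $c|_D$ is determined by the values of $c$ on $\Gamma_0\times K$ and on the
sets $\Gamma_0\times\{w_i\}$ with $i\ne0$. Cocycles on $\Gamma_0\times K$ form a
space of dimension $\rho(K)|\Gamma_0|$, and hence
$\dim\mathcal C(G)|_D\le(\rho(K)+d-1)|\Gamma_0|$. Compare the two bounds and
choose $\Gamma$ with $N\to\infty$.
\end{proof}

\begin{lem}\label{lem:numbers}
For $3\le k\le\infty$, the number $e_k=(1+z)\varepsilon_k/(2z^2)$ satisfies
\[
\frac2k-\frac7{30}\le e_k\le\frac1k+\frac4{15}.
\]
\end{lem}

\begin{proof}
We have $e_3=1/(1+2z)\in[\frac12,\frac35]$ and
$e_4=1/(2+2z)\in[\frac13,\frac38]$, which settles $k=3,4$. The reciprocals of
$e_5,\dots,e_8$ are
\[
z^{-1}+2+2z,\quad 2(z^{-1}+1+z),\quad z^{-2}+2z^{-1}+2+2z,\quad
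2(z^{-2}+z^{-1}+1+z).
\]
They decrease on $[\frac13,\frac12]$. So $e_k\le e_5\le\frac15$ for $k\ge5$, which
gives the upper bound. Moreover, $e_5,\dots,e_8$ are at least
$\frac3{17},\frac3{26},\frac3{53},\frac3{80}$, and these exceed the required
values $\frac16,\frac1{10},\frac{11}{210},\frac1{60}$. For $k\ge9$ the lower
bound is negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cyclic}]
Killing the involutions in $A$ and $B$ gives a quotient of $G$ which is still a
nontrivial free product, because $m,n\ge3$. Choose $s,t\in S$ whose images there
do not commute, and let $H=\langle s,t\rangle$. Then
$H=\langle u\rangle*\langle v\rangle$ for some $u,v$, of orders $a,b$. Neither $u$
nor $v$ dies in the quotient, so $a,b\ge3$. By Lemma~\ref{lem:r}(a) and
Proposition~\ref{prop:pair},
\[
r(H)\ge2-\frac1{P_a}-\frac1{P_b}=1-\Delta,\qquad
\Delta=\varepsilon_a+\varepsilon_b-\varepsilon_m-\varepsilon_n .
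\]
Since $r<1$, we have $\Delta>0$, and it is enough to find a subgroup $K\ge H$ with
$r(K)-r(H)\ge\Delta$.

Suppose first that $H$ does not map onto $A\times B$. Then $H$ lies in the kernel
of a map onto a nontrivial finite cyclic group. For the subgroup $K$ of
Lemma~\ref{lem:kernel}, Lemma~\ref{lem:numbers} gives
\[
\rho(K)-\rho(H)\ge1+\frac1a+\frac1b-\frac2m-\frac2n\ge e_a+e_b-e_m-e_n .
\]
By Lemma~\ref{lem:gain}, $r(K)-r(H)\ge\Delta$.

Suppose now that $H$ maps onto $A\times B$. If $a$ and $b$ were both finite, then
$u$ and $v$ would be conjugate to generators of the two factors, and $\Delta$
would vanish. If both were infinite, we would have $\Delta\le0$. So we may assume
that $b=\infty$, and that $u$ has finite order and is conjugate into $A$. From
$\Delta>0$ we get $a<m$ and $a<n$. In particular $n\ge4$.

Killing $u$ gives the quotient $\bar G=C_{m/a}*B$, where $m/a\ge2$. The image of
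$H$ is generated by the image $\tau$ of $v$. This element generates the
abelianization of $\bar G$, so it is hyperbolic. One of $s,t$, say $t$, maps to
$\tau^j$ with $j\ne0$. Choose $x\in S$ whose image $\bar x$ moves the axis of
$\tau$, and put
\[
K=\langle H,\ xt^2x^{-1}\rangle .
\]
Its image $\langle\tau,\bar x\tau^{2j}\bar x^{-1}\rangle$ is free of rank $2$ by
Lemma~\ref{lem:free}. Hence at least two of the cyclic free factors of $K$ are
infinite. A third one is finite and contains a conjugate of $u$. Thus
$\rho(K)\ge3-1/a=\rho(H)+1$. Since $z\ge1/3$, Lemma~\ref{lem:gain} gives
\[
r(K)-r(H)\ge z^2>\frac{2z^2}{(1+z)(1+2z)}=\varepsilon_3\ge\Delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Assume $p\le q$, and let $S$ generate $A*B$. Choose $s\in S$ with
$\pi_B(s)\ne1$. If $s$ is elliptic, choose $t\in S$ moving its fixed vertex. If
$s$ is hyperbolic, choose $t\in S$ not commuting with $s$. In both cases
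$\langle s,t\rangle$ is nonabelian and fixes no vertex, so it is a free product of
two nontrivial cyclic groups. One of them has nontrivial image in $B$, and hence
order at least $q$. The other has order at least $p$. By
Theorem~\ref{thm:cyclic},
$\omega(A*B,S)\ge\omega(\langle s,t\rangle,\{s,t\})\ge\lambda(p,q)$.
\end{proof}

\section{Examples}

Write $D_n$ for the dihedral group of order $n$. By Theorem~\ref{thm:spectrum},
the six smallest values of $\Omega(A*B)$ greater than $1$, and all the free
products taking them, are as follows.
\[
\begin{array}{l|l|l}
\Omega&\text{positive root of}&\text{groups}\\ \hline
1.414\ldots&x^2-2&C_2*C_3\\
1.618\ldots&x^2-x-1&C_2*C_4,\ C_2*(C_2\times C_2)\\
1.769\ldots&x^3-2x-2&C_2*C_5\\
1.839\ldots&x^3-x^2-x-1&C_2*C_6,\ C_2*D_6\\
1.899\ldots&x^4-2x^2-2x-2&C_2*C_7\\
1.927\ldots&x^4-x^3-x^2-x-1&C_2*C_8,\ C_2*D_8
\end{array}
\]
The limit $2$ is itself the minimal growth rate of $C_3*C_3$, $C_2*\mathbb Z$ and
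$C_2*C_2*C_2$. Beyond it, Theorem~\ref{thm:cyclic} gives for instance
\[
\Omega(C_4*C_4)=1+\sqrt2,\qquad \Omega(C_5*C_5)=1+\sqrt3,\qquad
\Omega(C_6*C_6)=2.831\ldots,
\]
the last number being the positive root of $x^3-2x^2-2x-1$. For these three
groups \eqref{eq:LPV} gives the lower bounds $2$, $11/5$ and $7/3$.

In all these examples the minimum is attained on a union of generating sets of
the factors. By Proposition~\ref{prop:split} and \eqref{eq:product}, for arbitrary
$A$ and $B$, every generating set containing generators of a conjugate of one
factor grows at least as fast as some such union. We do not know whether this
holds for all generating sets.

\end{document}
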